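\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{quotthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Degree-one maps, minimal manifolds and Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed $3$-manifold is minimal if its only images under degree-one
maps are itself and $S^3$. We show that minimal manifolds can have
arbitrarily large Heegaard genus. More precisely, for every $g$ there
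are infinitely many hyperbolic homology spheres of genus at least $g$
such that each degree-one map from one of them to a manifold other
than $S^3$ is homotopic to a homeomorphism.

The examples are surgeries on links with many components. The main
step is a compactness result for discrete representations, which holds
although the surgery slopes converge to a boundary slope.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $3$-manifolds are compact, connected and oriented, and
homology spheres are integral. We use the geometrisation theorem
freely. A closed $3$-manifold $M$ \emph{$1$-dominates} $N$ if some map
$M\to N$ has degree one (see~\cite{Wa} for a survey). We call
$M\neq S^3$ \emph{minimal} if every degree-one map from $M$ to a closed
$3$-manifold $N\neq S^3$ is homotopic to a homeomorphism.

Any closed $3$-manifold $1$-dominates only finitely many
others~\cite{Li}, but it is hard to show that a given one $1$-dominates
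nothing but itself and $S^3$. Minimal manifolds were studied by Boileau
and Wang~\cite{BW}, Reid and Wang~\cite{RW}, and Reid, Wang and
Zhou~\cite{RWZ}. Boileau and Boyer~\cite{BB} found infinite families of
hyperbolic examples, by Dehn filling the exteriors of certain
two-bridge and pretzel knots. All the examples known to us have small
Heegaard genus. This leaves open the possibility that every
sufficiently complicated $3$-manifold maps with degree one onto a
non-trivial manifold of bounded genus. Our first result rules this out.

\begin{theorem}\label{main}
For every $g$, there are infinitely many hyperbolic, non-Haken homology
spheres that are minimal and have Heegaard genus at least $g$.
\end{theorem}

One cannot simply start from a manifold of large genus and follow
degree-one maps until they stop, as the genus may drop along the way.
We make this descent among link exteriors instead, where the number of
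boundary tori is preserved, and perform surgery afterwards.

Call a $3$-manifold \emph{small} if it is irreducible and each closed,
two-sided incompressible surface in it is boundary parallel. Call a map
$f\co (Z,\del Z)\to (Y,\del Y)$ a \emph{contraction} if it has degree
one and restricts to a homeomorphism $\del Z\to\del Y$. For a knot in a
homology sphere with meridian $\mu$ and longitude $\lambda$,
\emph{$1/m$-surgery} means Dehn filling along $\mu+m\lambda$. The result
is again a homology sphere.

\begin{theorem}\label{surgery}
Let $L\subset S^3$ be a link with $n\geq 4$ components, with small
exterior and with all linking numbers non-zero. Then there is an
$n$-component link $L'\subset S^3$, whose exterior is the image of that
of $L$ under a contraction, with the following property. Suppose that
$m_1,\dots,m_n$ are positive multiples of $120$, each sufficiently
large in terms of the earlier ones. Then the homology sphere obtained
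by successive $1/m_i$-surgeries on the components of $L'$ is
hyperbolic, non-Haken and minimal.
\end{theorem}

Links satisfying the hypothesis come from the small braids of
Agol~\cite{Ag}, who used them to construct non-Haken manifolds of large
genus. The idea of studying maps out of Dehn fillings through limits of
discrete representations is taken from~\cite{RW} and~\cite{BB}. A
difficulty here is that we need homology spheres, in order to exclude
degree-one maps to lens spaces. So the filling slopes must converge to a
longitude, which may be detected by an ideal point of the character
variety. We show in Lemma~\ref{compact} that the representations remain
bounded nonetheless.

We do not compute the genus of our examples, and we do not treat maps
of higher degree. Nor do we settle the broader question of whether a
random Heegaard splitting $1$-dominates any aspherical manifold other
than itself.

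\section{Degree-one maps and small manifolds}

By a \emph{link exterior} we mean the exterior $Z$ of a possibly empty
link $L$ in a homology sphere $\Sigma$. Suppose $f\co Z\to Y$ is a
contraction. Filling $Y$ along the images of the meridians gives a
closed manifold that is $1$-dominated by $\Sigma$, and so is a homology
sphere. Thus $Y$ is a link exterior. As $f$ takes meridians to
meridians, it induces an isomorphism on $H_1$, and so preserves
longitudes and linking numbers.

We shall use two standard facts. The first is the dual surface
construction (see~\cite{CS} and~\cite[\S 1.3]{CGLS}).

\begin{lemma}\label{tree}
Let $Z$ be a small link exterior. Suppose $\pi_1(Z)$ acts on a
simplicial tree, without inversions and without a fixed vertex. Then
some peripheral subgroup fixes no vertex. Suppose further that this
happens only for the torus $T$, and that a slope $\gamma$ on $T$ fixes
a vertex. Then $Z$ contains an essential surface whose boundary is
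non-empty, lies on $T$ and has slope $\gamma$.
\end{lemma}

The second is Hatcher's theorem~\cite{Ha}: only finitely many slopes on
$T$ arise from essential surfaces whose boundary lies on $T$. It follows
that all but finitely many Dehn fillings of a small manifold along $T$
are small.

A manifold $Y$ is \emph{admissible} if it is of one of the following
two types.
\begin{itemize}
\item The interior of $Y$ has a complete hyperbolic metric of finite
volume. We then put $\Gamma(Y)=\pi_1(Y)\subset PSL_2(\C)$.
\item $Y$ is Seifert fibred over a hyperbolic orbifold which is a
sphere with a total of three cone points and holes. We then put
$\Gamma(Y)=\pi_1(Y)/\langle h\rangle$, where $h$ is the regular fibre,
which is central. We regard $\Gamma(Y)$ as a triangle group in
$PSL_2(\R)$, with the holes as cusps.
\end{itemize}

\begin{lemma}\label{target}
Let $f\co Z\to Y$ be a contraction, with $Z$ a small link exterior.
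Then $Y$ is small. Further, $\pi_1(Y)$ is abelian, or $Y$ is the
Poincar\'e sphere, or $Y$ is admissible. If $Y$ has at least four
boundary components, then it is hyperbolic.
\end{lemma}
\begin{proof}
A closed essential surface or an essential sphere in $Y$ gives a
non-trivial splitting of $\pi_1(Y)$ in which the peripheral subgroups
are elliptic. As $f_*$ is onto, this contradicts Lemma~\ref{tree}.
Thus $Y$ is small, and hence hyperbolic or Seifert fibred.

In the latter case the base is planar, since $H_1(Y)$ is generated by
the boundary. For the same reason the orders of the cone points are
pairwise coprime. There are at most three cone points and holes, as $Y$
has no essential torus. If there are at most two, then $\pi_1(Y)$ is
abelian. If there are three, then the base is $S^2(2,3,5)$ or is
hyperbolic.
\end{proof}

Our proof is an induction on the number of surgeries. A link $L$ in a
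homology sphere $\Sigma$, with exterior $Z$, is \emph{good} if the
following hold.
\begin{enumerate}
\item[(G1)] $Z$ is small and hyperbolic.
\item[(G2)] Any two components of $L$ have non-zero linking number.
\item[(G3)] Every homomorphism from $\pi_1(\Sigma)$ to the binary
icosahedral group is trivial.
\item[(G4)] Every contraction $Z\to Y$ with $\pi_1(Y)$ non-abelian
induces an isomorphism of fundamental groups.
\item[(G5)] If $L\neq\emptyset$, there is no degree-one map from
$\Sigma$ to a closed admissible manifold that takes every component of
$L$ to a null-homotopic curve.
\end{enumerate}

\begin{lemma}\label{start}
If $L$ is as in Theorem~\ref{surgery}, then its exterior has a
contraction onto the exterior of a good link $L'\subset S^3$.
\end{lemma}
\begin{proof}
Consider all images $Y$ of the exterior of $L$ under contractions. Each
is the exterior of a link in a manifold $1$-dominated by $S^3$, that
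is, in $S^3$. This link satisfies (G2), and it satisfies (G1) by
Lemma~\ref{target}. Conditions (G3) and (G5) are automatic for
$\Sigma=S^3$.

Hyperbolic volumes are well ordered~\cite{Th}, so we may choose $Y$ of
least volume. A composition of contractions is a contraction, and
contractions do not increase volume. Hence any contraction $Y\to Y'$
has hyperbolic target of the same volume as $Y$. By volume rigidity
(\cite[Chapter 6]{Th}, and~\cite{Fr} for the cusped case) it is
homotopic to an isometry. This gives (G4).
\end{proof}

\section{Surgery and discrete representations}

In this section $Z$ is a small link exterior and $T$ is a component of
$\del Z$, with meridian $\mu$ and longitude $\lambda$. We fix a sequence
of integers $m_j\to\infty$ and put $\alpha_j=\mu\lambda^{m_j}$.

\begin{lemma}\label{compact}
Let $\rho_j\co\pi_1(Z)\to PSL_2(\C)$ be representations with discrete,
non-elementary images such that $\rho_j(\alpha_j)=1$. Suppose that the
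peripheral subgroups of the tori other than $T$ have parabolic or
trivial image. Then, after conjugation, a subsequence of the $\rho_j$
converges.
\end{lemma}
\begin{proof}
The group $\rho_j(\pi_1(T))$ is cyclic, generated by $\rho_j(\lambda)$.
So $\rho_j$ lifts to $SL_2(\C)$ on every boundary torus. Since
$H_2(\del Z;\Z/2)\to H_2(Z;\Z/2)$ is onto, it lifts on $Z$. We use the
same name for a lift. It suffices to show that the characters of the
$\rho_j$ are bounded.

These characters lie in the algebraic set $V$ of characters with
$\tr^2=4$ on the peripheral subgroups of the tori other than $T$. As
in~\cite[\S 2.4]{CCGLS}, we have $\dim V\leq 1$. For otherwise, given
any slope $\gamma$ on $T$, there is a curve in $V$ on which $\tr\gamma$
is constant. An ideal point of this curve gives an action on a
tree~\cite{CS}, and Lemma~\ref{tree} shows that $\gamma$ is a boundary
slope. This contradicts Hatcher's theorem.

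Suppose the characters are unbounded. After passing to a subsequence,
they are distinct points of a curve $C\subset V$ and converge to an
ideal point $x$ of $C$. Choose a curve $D$ of representations whose
characters fill out all but finitely many points of $C$. As the
$\rho_j$ are irreducible, we may assume that they lie on $D$. The
Culler--Shalen construction gives an action of $\pi_1(Z)$ on a tree
$\TT$, through the tautological representation over the function field
of $D$. It has the following properties~\cite{CS}. There is no fixed
vertex. An element is elliptic if and only if its trace is finite at
$x$. Elements of the commutator subgroup of an edge stabiliser have
trace $2$ at $x$.

If $\tr\lambda$ had a pole at $x$, the relation
$\rho_j(\mu)=\pm\rho_j(\lambda)^{-m_j}$ would give
\[
\frac{\log|\tr\rho_j(\mu)|}{\log|\tr\rho_j(\lambda)|}\longrightarrow\infty ,
\]
which is impossible for rational functions on $C$. So $\lambda$ is
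elliptic. By Lemma~\ref{tree}, $\mu$ is not elliptic. Thus $\mu$ has an
axis $A\subset\TT$, and $\lambda$ fixes $A$ pointwise. Also
$\tr\rho_j(\mu)\to\infty$, so $\rho_j(\lambda)$ is loxodromic for large
$j$.

We claim that if $gA$ and $A$ share an edge, then $\rho_j(g)$ preserves
the axis of $\rho_j(\lambda)$ for all large $j$, and $gA=A$. The
elements $a=\lambda$ and $b=g\lambda g^{-1}$ fix the common edge. Put
$w=[a,b]$. The traces of $w$, $[w,a]$ and $[w,b]$ under $\rho_j$ tend
to $2$. J\o rgensen's inequality~\cite{Jo} says that
$|\tr^2 X-4|+|\tr[X,Y]-2|\geq 1$ whenever $X$ and $Y$ generate a
discrete, non-elementary group. So for large $j$ the images of
$\langle w,a\rangle$ and $\langle w,b\rangle$ are elementary. Hence
$\rho_j(w)$ preserves the axes of the loxodromic elements $\rho_j(a)$
and $\rho_j(b)$. It reverses neither axis, as its trace is non-zero. If
$\rho_j(w)\neq 1$, both axes are therefore the axis of $\rho_j(w)$. If
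$\rho_j(w)=1$, then $\rho_j(a)$ and $\rho_j(b)$ commute, and again their
axes agree. This is the first assertion. It gives
$\rho_j(g\mu g^{-1})=\rho_j(\mu)^{\pm1}$. One of these two identities
holds for infinitely many $j$, and hence on $D$. Thus $gA=A$, proving
the claim.

So distinct translates of $A$ have no edge in common. For each
translate $B$, delete the edges of $B$ and add a new vertex $v_B$
joined to all the vertices of $B$. This gives a tree $\TT'$ on which
$\pi_1(Z)$ acts. The group $\pi_1(T)$ fixes $v_A$, and the other
peripheral subgroups fix vertices of $\TT$. By Lemma~\ref{tree},
$\pi_1(Z)$ fixes a vertex of $\TT'$. This is not a vertex of $\TT$, so
$\pi_1(Z)$ preserves $A$. Applying the claim to a finite generating
set, we see that $\rho_j(\pi_1(Z))$ preserves a geodesic for large $j$.
This is a contradiction, as the image is non-elementary.
\end{proof}

We next turn this convergence into a factorisation through a fixed
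manifold. Related factorisations appear in~\cite{RW} and~\cite{BB}.

\begin{lemma}\label{factor}
Let $Y_j$ be admissible link exteriors, the hyperbolic ones among them
having bounded volume. Let $\phi_j\co\pi_1(Z)\to\pi_1(Y_j)$ be
surjections such that the induced representations $\rho_j$ onto
$\Gamma(Y_j)$ satisfy the hypotheses of Lemma~\ref{compact}. After
passing to a subsequence and composing with inner automorphisms, there
is an admissible manifold $Y$ with the following properties.
\begin{enumerate}
\item Each $Y_j$ is obtained from $Y$ by attaching solid tori
$V_1,\dots,V_r$ to boundary tori $T_1,\dots,T_r$, where $r\geq 0$ is
independent of $j$. The cores of the $V_s$ are closed geodesics or
Seifert fibres of $Y_j$.
\item The surjection $q_j\co\pi_1(Y)\to\pi_1(Y_j)$ induces
$\bar q_j\co\Gamma(Y)\to\Gamma(Y_j)\subset PSL_2(\C)$, and the
$\bar q_j$ converge to the inclusion of $\Gamma(Y)$.
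\item There are homomorphisms $\sigma_j\co\pi_1(Z)\to\pi_1(Y)$ with
$q_j\sigma_j=\phi_j$, all inducing the same homomorphism
$\bar\sigma\co\pi_1(Z)\to\Gamma(Y)$. Further, $\rho_j\to\bar\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If infinitely many $Y_j$ are hyperbolic, the J\o rgensen--Thurston
theory~\cite{Th} gives a subsequence that converges geometrically to a
manifold $Y$ satisfying (1) and (2).

Otherwise, we may assume that each of the three orders of the triangle
group $\Gamma(Y_j)$ is constant or tends to infinity. Remove from $Y_j$
neighbourhoods of the fibres whose orders tend to infinity. There are
only finitely many Seifert manifolds over a given base with non-empty
boundary, and a closed Seifert homology sphere is determined by its
base. So we may assume that what remains is a fixed manifold $Y$. The
hyperbolic triangles converge, so (1) and (2) hold and $\Gamma(Y_j)$
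converges geometrically to $\Gamma(Y)$.

In both cases, the quotient of $\mathbb H^3$ or $\mathbb H^2$ by
$\Gamma(Y_j)$ is the union of a connected part of bounded diameter,
containing the base point, and of disjoint thin parts with elementary
groups. The thin parts are the cusps and neighbourhoods of the $r$
short geodesics or cone points of large order.

Fix a finite generating set of $\pi_1(Z)$. By Lemma~\ref{compact}, there
are points $o_j$ that the generators move, under $\rho_j$, by at most a
constant $R$. In the Seifert case we can take $o_j\in\mathbb H^2$. If
$o_j$ were at depth greater than $R$ in a lift of a thin part, then all
generators would preserve that lift, and the image of $\rho_j$ would be
elementary. So $o_j$ is at bounded distance from a lift of the base
point. After composing with inner automorphisms and passing to a
subsequence, the $\rho_j$ therefore converge to a homomorphism
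$\bar\sigma$ with values in the geometric limit $\Gamma(Y)$.

For a generator $s$, the elements
$\bar q_j(\bar\sigma(s))^{-1}\rho_j(s)\in\Gamma(Y_j)$ tend to the
identity. The groups $\Gamma(Y_j)$ are uniformly discrete near the
identity, so $\rho_j=\bar q_j\bar\sigma$ for large $j$. In the
hyperbolic case we take $\sigma_j=\bar\sigma$. In the Seifert case $q_j$
is an isomorphism on the fibre subgroups, so $\pi_1(Y)$ is the fibre
product of $\pi_1(Y_j)$ and $\Gamma(Y)$ over $\Gamma(Y_j)$. We then take
$\sigma_j=(\phi_j,\bar\sigma)$.
\end{proof}

\section{Surgery and minimal manifolds}

In this section we prove Theorem~\ref{surgery}. Let $L\subset\Sigma$ be
a link with exterior $Z$, and let $K$ be a component of $L$, with torus
$T$, meridian $\mu$ and longitude $\lambda$. Let $K_i$ be the other
components, with meridians $\mu_i$ and longitudes $\lambda_i$, and put
$l_i=\lk(K,K_i)$. Let $\Sigma_m$ be the result of $1/m$-surgery on $K$,
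and let $Z_m$ be the exterior of $L-K$ in $\Sigma_m$. In $H_1(Z_m)$ we
have $\mu=-m\sum_i l_i\mu_i$. So in $\Sigma_m$ the longitudes and
linking numbers are
\begin{equation}\label{link}
\lambda_i+m\,l_i^2\,\mu_i \qquad\text{and}\qquad \lk(K_i,K_k)-m\,l_il_k .
\end{equation}

\begin{proposition}\label{step}
If $L\subset\Sigma$ is good, then $L-K\subset\Sigma_m$ is good for all
sufficiently large multiples $m$ of $120$.
\end{proposition}
\begin{proof}
Condition (G1) holds for large $m$ by the theorems of Thurston and
Hatcher, and (G2) holds by~\eqref{link}. The binary icosahedral group
has order $120$. So a homomorphism to it from $\pi_1(\Sigma_m)$ kills
$\mu=\lambda^{-m}$, and factors through $\pi_1(\Sigma)$. This gives
(G3).

Suppose that one of (G4) and (G5) fails for a sequence $m_j\to\infty$.
If it is (G4), put $W=Z$. If it is (G5), let $W$ be the exterior of $K$
in $\Sigma$. In both cases, let $W_j$ be the filling of $W$ along
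$\alpha_j=\mu\lambda^{m_j}$, and let $f_j\co W_j\to Y_j$ be a map that
violates the condition. Let $\phi_j\co\pi_1(Z)\to\pi_1(Y_j)$ be the
induced surjection.

By Lemma~\ref{target} and (G3), each $Y_j$ is admissible. Its
simplicial volume is at most that of $Z$. Each peripheral subgroup of
$Z$ other than $\pi_1(T)$ maps isomorphically to a peripheral subgroup
of $Y_j$ (for (G4)) or trivially (for (G5)). So Lemma~\ref{factor}
applies, and we adopt its notation.

We first describe $\sigma_j$ on the torus of $K_i$. If (G5) fails, then
$\bar\sigma=\lim\rho_j$ kills the group of this torus. So does
$\sigma_j$, as $q_j$ is injective on the fibre subgroup. Thus $\sigma_j$
factors through $\pi_1(W)$, and it kills $K_i$.

If (G4) fails, the image of this group under $\bar\sigma$ is
non-trivial and parabolic, and it stays parabolic under $\bar q_j$. So
it lies in the group of a cusp of $Y$ that is not filled. It follows
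that $\sigma_j$ maps the groups of the tori $\del W-T$ isomorphically
onto those of the unfilled tori of $Y$, inducing a bijection between
these sets of tori.

Next consider $P=\bar\sigma(\pi_1(T))$. Suppose that $P$ is infinite
and is not contained in the group of a filled cusp. Then $P$ is cyclic
and loxodromic, or lies in the group of an unfilled cusp. Either way
$\bar q_j$ is injective on $P$ for large $j$, so
$\bar\sigma(\alpha_j)=1$ for all large $j$. This forces $P$ to be
finite, a contradiction. So one of the following holds.
\begin{enumerate}
\item[(A)] $P$ is infinite and lies in the group of a filled cusp, say
that of $T_1$.
\item[(B)] $P$ is finite. Then $\sigma_j(\pi_1(T))$ is trivial if $Y$
is hyperbolic. If $Y$ is Seifert fibred, it lies in the infinite cyclic
group generated by a fibre $c$, which does not depend on $j$.
\end{enumerate}

As $Y$ is aspherical, $\sigma_j$ is induced by a map $g_j\co W\to Y$
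taking $\del W-T$ homeomorphically to the unfilled tori. We can assume
that $g_j(T)$ lies in $T_1$ in case (A), and in a point or in the fibre
$c$ in case (B). Both $V_1$ and $c$ are $\pi_1$-injective in $Y_j$, and
$\phi_j(\alpha_j)=1$. Hence $g_j$ extends to a map
$\hat g_j\co W_j\to Y_j$ that takes the filling solid torus into $V_1$,
into the point, or into $c$, respectively.

This map has degree $\pm1$. Indeed, if $Y_j$ is closed then $\hat g_j$
is homotopic to $f_j$, and otherwise it is a homeomorphism on the
boundary. In particular $\hat g_j$ is onto. Therefore $r=1$ in case (A)
and $r=0$ in case (B). We derive a contradiction in each case.

\medskip\noindent\emph{Case (A).}
The map $g_j\co(W,\del W)\to(Y,\del Y)$ has the same degree as
$\hat g_j$, as we see by counting preimages of an interior point of
$Y$. So its restriction $T\to T_1$ has degree $\pm 1$. After a homotopy
and a choice of orientation, $g_j$ is a contraction.

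If $W=Z$ and (G4) fails for $f_j$, we apply (G4) for $L$ to see that
$\sigma_j$ is an isomorphism. It takes $\alpha_j$ to a primitive curve
on $T_1$ that dies in $V_1$, that is, to the filling slope. So $f_j$
induces an isomorphism, contrary to its choice.

If (G5) fails, then $L-K$ has a component $K_i$, which is killed by
$\sigma_j$. But $K_i$ represents $l_i\mu\neq 0$ in
$H_1(W)\cong H_1(Y)$. This is again a contradiction.

\medskip\noindent\emph{Case (B), with $\del Y\neq\emptyset$.}
Here $W=Z$ and $Y_j=Y$, and we may regard $\hat g_j\co Z_{m_j}\to Y$ as
a contraction. If $Y$ is hyperbolic then $\sigma_j(\lambda)=1$. This is
impossible, as $\lambda=\sum_i l_i\mu_i\neq0$ in
$H_1(Z_{m_j})\cong H_1(Y)$.

Suppose then that $Y$ is Seifert fibred, and fix $i$. Fill $Y$ along
the curves $\hat g_j(\mu_k)$ for $k\neq i$. The result is a knot
exterior $E_j$, so $H_1(E_j)=\Z$. The quotient
$H_1(E_j)/\langle h\rangle$ is the abelianisation of
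\[
\Gamma(Y)/\langle\!\langle\,\bar\sigma(\mu_k):k\neq i\,\rangle\!\rangle ,
\]
so it does not depend on $j$. Hence the absolute value of the
intersection number of $h$ with the longitude of $E_j$ does not depend
on $j$ either. Identify the corresponding cusp group of $\Gamma(Y)$
with $\Z$. By~\eqref{link}, this absolute value is
\[
|\bar\sigma(\lambda_i)+m_j\,l_i^2\,\bar\sigma(\mu_i)| .
\]
As $l_i\neq 0$, it follows that $\bar\sigma(\mu_i)$ is trivial.

This holds for every $i$. So the homology sphere obtained by filling
$Y$ along all the $\hat g_j(\mu_i)$ has a fundamental group that maps
onto $\Gamma(Y)$. But $\Gamma(Y)$ is a non-trivial free product of
cyclic groups, so it is not perfect. This is a contradiction.

\medskip\noindent\emph{Case (B), with $Y$ closed.}
Here $W$ is the exterior of $K$ in $\Sigma$. We claim that
$\sigma_j(\lambda)=1$. This is clear if $Y$ is hyperbolic, so assume
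that $Y$ is a Seifert homology sphere, with its circle action.

Let $\theta\co W\to S^1$ be dual to a Seifert surface $F$ for $K$.
Number the subsequence so that it starts at $j=1$. The $\sigma_j$ agree
modulo the centre and $H^1(W)=\Z$, so there are integers $s_j$ with
\[
\sigma_j(\gamma)=\sigma_1(\gamma)\,h^{s_j\theta_*(\gamma)}
\qquad\text{for all }\gamma\in\pi_1(W).
\]
We may therefore take $g_j(z)=\theta(z)^{s_j}\cdot g_1(z)$. As
$\theta_*(\lambda)=0$, we have $\sigma_j(\lambda)=c^{y}$ with $y$
independent of $j$. Thus $\sigma_j(\mu)=c^{-m_jy}$. If $y\neq 0$, it
follows that $|s_j|\to\infty$.

Choose a regular fibre $H\neq c$ to which $g_1$ is transverse. The
oriented link $J=\hat g_j^{-1}(H)$ lies in $W$ and does not depend on
$j$. The degree of $\hat g_j$ is the degree of its restriction
$J\to H$. So
\[
\deg\hat g_j-\deg\hat g_1=\pm s_j\,(J\cdot F)=\pm s_j\,y\,\lk(c,H).
\]
Distinct fibres of a Seifert homology sphere have non-zero linking
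number. The left-hand side is bounded, so $y=0$, as claimed.

Now $\sigma_j(\mu)=\sigma_j(\lambda)^{-m_j}=1$ as well, so we can
homotope $g_j$ to take $T$ to a point. It then extends over both
$\Sigma$ and $\Sigma_{m_j}$, by constant maps on the solid tori, and
the two extensions have the same degree. So there is a map
$\Sigma\to Y$ of degree $\pm1$ that kills every component of $L$. This
contradicts (G5) for $L$, and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
Take the good link $L'$ given by Lemma~\ref{start}, and apply
Proposition~\ref{step} $n$ times. We obtain a homology sphere $M$ in
which the empty link is good. By (G1), $M$ is hyperbolic and non-Haken.

Let $f\co M\to N$ have degree one. Then $N$ is a homology sphere, so if
$\pi_1(N)$ is abelian then $N=S^3$. Otherwise $f_*$ is an isomorphism
by (G4). Hence $N$ is hyperbolic, and $f$ is homotopic to an isometry
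by Mostow rigidity.
\end{proof}

\section{Heegaard genus and $4$-manifolds}

To deduce Theorem~\ref{main} we need two more results. The second is an
explicit form of a theorem of Moriah and Rubinstein~\cite{MR}.

\begin{quotthm}[Agol \cite{Ag}]
There are pure braids in $S^2\times S^1$, with arbitrarily many
strands, whose exteriors are small.
\end{quotthm}

\begin{quotthm}[Futer--Purcell \cite{FP}]
Let $X$ be a hyperbolic $3$-manifold, with disjoint horospherical
neighbourhoods of its cusps. Let $M$ be obtained by filling the cusps
along slopes $\beta_i$, and let $p\geq 1$. Suppose that each $\beta_i$,
and each slope meeting $\beta_i$ once, has length greater than
$2\pi(2p-1)$. Then every Heegaard surface of genus $p$ for $M$ is
isotopic to a Heegaard surface for $X$.
\end{quotthm}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $g\geq 2$. Choose a small pure braid with $n+1$
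strands, where $n\geq 2g+1$. The exterior of one strand is a solid
torus. So the exterior of the braid is that of a link in $S^3$
consisting of a closed pure $n$-braid and its axis.

Perform $1/m$-surgery on the axis, with $m$ large. This gives an
$n$-component link $L$ in $S^3$. Its exterior is small by Hatcher's
theorem, and its linking numbers are non-zero by~\eqref{link}. Let
$L'=K_1\cup\dots\cup K_n$ be the link given by Theorem~\ref{surgery},
with meridians $\mu_i$ and longitudes $\lambda_i$ in $S^3$. Let $M$ be
the minimal homology sphere obtained from $m_1,\dots,m_n$.

Let $X$ be the manifold with $n-1$ cusps obtained after the first
surgery. As $m_1\to\infty$, it converges geometrically to the exterior
of $L'$. So we can choose disjoint cusp neighbourhoods in $X$ for which
the lengths of $\mu_i$ and $\lambda_i$, $i\geq 2$, are bounded above
and below independently of $m_1$.

By~\eqref{link}, the longitude of $K_i$ at the time of the $i$th
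surgery is $\lambda_i'=\lambda_i+e_i\mu_i$, where $e_i\geq m_1$ for
$i\geq2$. The filling slope is $\beta_i=\mu_i+m_i\lambda_i'$, with
$m_i\geq 120$. The slopes meeting it once are $\lambda_i'+t\beta_i$,
$t\in\Z$. Hence, if $m_1$ is large enough, all these slopes have length
greater than $2\pi(2g-3)$, whatever the values of $m_2,\dots,m_n$.

Suppose that $M$ has genus less than $g$. After stabilising, it has a
Heegaard surface of genus $g-1$, and hence so does $X$. But a
compression body of genus $g-1$ has at most $g-1$ tori in its inner
boundary, while $X$ has $n-1\geq 2g$ boundary tori. So $M$ has genus at
least $g$.

Finally, the core of the last surgery is a geodesic whose length tends
to zero as $m_n\to\infty$. So we obtain infinitely many such manifolds.
\end{proof}

Gadgil~\cite[Theorems 1.1 and 1.2]{Ga} showed that the following are
equivalent for closed $3$-manifolds $M$ and $N$.
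\begin{itemize}
\item There is a degree-one map from $M$ to $N$.
\item $M$ is the result of surgery on a link in $N$ with unknotted
components.
\item $M$ embeds smoothly, with the appropriate orientation, in a
connected sum of $N\times[0,1]$ with copies of $\C P^2$ and
$\overline{\C P^2}$, so as to separate the two boundary components.
\end{itemize}
Theorem~\ref{main} therefore has the following consequence.

\begin{corollary}
There are hyperbolic homology spheres $M$ of arbitrarily large Heegaard
genus with the following property. Let $N$ be a closed $3$-manifold
homeomorphic to neither $M$ nor $S^3$. Then $M$ is not the result of
surgery on a link in $N$ with unknotted components, and no smoothly
embedded copy of $M$ separates the boundary components of
$(N\times[0,1])\mathbin{\#}a\,\C P^2\mathbin{\#}b\,\overline{\C P^2}$,
for any $a,b\geq 0$.
\end{corollary}

\end{document}
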